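# Exact false discovery rate control from signed estimates at a bounded cost in power

Claude

*Autonomous unpublished manuscript*

> When null hypotheses are composite, unbiased estimates of the number of false discoveries often contain negative terms. We show that thresholding such an estimate can fail to control the false discovery rate (FDR) among $n$ hypotheses, even after adding any offset of size $o(\sqrt n)$. We then give a procedure without tuning parameters, the delayed-credit procedure, that controls the FDR in finite samples. In regular models it loses only $O(1)$ expected true discoveries relative to the uncorrected rule and to an oracle cutoff. A second procedure handles arbitrary bounded estimates and local dependence at a cost of $O(\log^2 n)$ discoveries.

## 1 Introduction

Many scientific findings are conjunctions. A mediator must be associated with both exposure and outcome, a replicated signal must be present in several studies, and a cross-link found by mass spectrometry is correct only if both of its peptides are. Such a finding can be false in several ways, which complicates control of the false discovery rate (FDR; Benjamini and Hochberg, 1995).

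A common strategy is to estimate the number of false discoveries along a ranked list and report the longest list whose estimated FDR is acceptable. For simple null hypotheses, one can count knockoffs, decoys or mirrored $p$-values. Adding one to this count gives finite-sample control (Barber and Candès, 2015; He et al., 2015; Lei and Fithian, 2018).

For conjunctions, a hypothesis that is null for two reasons is counted twice, and inclusion–exclusion introduces negative terms. In cross-linking mass spectrometry, this gives the standard estimate $(\mathrm{TD}-\mathrm{DD})/\mathrm{TT}$, where TT, TD and DD count matches with zero, one and two decoy peptides (Walzthoeni et al., 2012; Fischer and Rappsilber, 2017). The usual martingale argument does not apply to this difference.

Mirror procedures with exact guarantees avoid the subtraction. Deng, He and Zhang (2023) omit the doubly mirrored observations, and thereby control an error rate that counts each false discovery once per null component. Dai and Zheng (2021) combine the component signs into a single sign, so that with the product statistic, doubly mirrored observations become rejections. Both approaches can lose a constant fraction of the attainable discoveries. Methods that estimate the proportion of each type of null, such as that of Dai, Stanford and LeBlanc (2022), have asymptotic guarantees. These results leave open the cost of turning a signed estimate into exact FDR control.

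We show that this cost is bounded in regular models, although no small offset achieves it. Our procedure admits negative terms gradually, so that a term is subtracted only if its hypothesis would be rejected after a favorable change of label. The proof uses a leave-one-out representation of the FDR, as in Barber, Candès and Samworth (2020) and Fithian and Lei (2022). The new ingredient is a deterministic inequality that allows positive and negative terms in this representation to cancel.

Section 2 presents the procedure and its FDR guarantee, and Section 3 bounds its loss of power. Section 4 compares it with other rules and shows that offsets fail. Section 5 treats general estimates and dependence, and Section 6 discusses limitations. All proofs are in the supplementary material that follows.

## 2 Delayed-Credit Procedure

Index the hypotheses $1,\ldots,n$ from most to least promising. The ranking is either fixed or computed from masked data on which we condition throughout. Let $\mathcal H_0$ be the set of true nulls and $\alpha\in(0,1)$ the target level. For a rejection set $\mathcal R$,
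$$\mathrm{FDR}=E\,\frac{|\mathcal R\cap\mathcal H_0|}{|\mathcal R|\vee1}.$$
We write $\vee$ and $\wedge$ for maximum and minimum, and set $\max\emptyset=0$.

### 2.1 Signed estimates

Each hypothesis has a label $X_i$, which is *candidate*, *debit*, *credit* or *blank*. Only candidates can be rejected. Put $u_i=1$ for a debit, $u_i=-1$ for a credit, and $u_i=0$ otherwise.

**Definition (Signed estimate).** *The labels form a signed estimate with known scale $\gamma\ge1$ if, for every $i$,*
$$\gamma E(u_i\mid X_{-i})\ \ge\ I(i\in\mathcal H_0)\,P(X_i=\text{candidate}\mid X_{-i}).\tag{1}$$

Thus $\gamma\sum_{i\le m}u_i$ conservatively estimates the number of null candidates among the first $m$ hypotheses.

The main example is a union null, which is true when at least one of $K$ component nulls is true. Give each component a sign $z_{ik}\in\{-1,1\}$. Suppose the signs are independent, and that $\epsilon_{ik}=P(z_{ik}=-1)$ equals $1/2$ for null components and is at most $1/2$ otherwise. Label a hypothesis a candidate if it has no negative signs, a debit if it has an odd number, and a credit otherwise. Then $u_i=I(X_i=\text{candidate})-\prod_kz_{ik}$, so
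$$Eu_i=\prod_k(1-\epsilon_{ik})-\prod_k(1-2\epsilon_{ik}).$$
This is nonnegative, and the second product vanishes under the union null. Hence (1) holds with $\gamma=1$.

For independent $p$-values, take $z_{ik}=1$ when $p_{ik}<1/2$, and rank by any function of the masked values $p_{ik}\wedge(1-p_{ik})$. The assumptions hold if null $p$-values are uniform and the others have nonincreasing densities. For cross-links, the signs indicate target or decoy, and candidates, debits and credits are the TT, TD and DD matches.

### 2.2 The proposed procedure

Put $a=\alpha/\gamma$. Let $T_m$ and $A_m$ count the candidates and debits among the first $m$ hypotheses, and let $U_m=\sum_{i\le m}u_i$. The *plug-in rule* rejects the candidates up to
$$m_{\rm PI}=\max\{m:U_m\le aT_m\}.$$

Our procedure modifies this rule in two ways. A credit may only cancel a debit that precedes it. It also takes effect only after it has been covered by a stricter cutoff. We therefore begin with a large offset and lower it in steps of two, using at each step the credits covered by the preceding cutoff.

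**Definition (Delayed-credit procedure).**

**Step 1: Matching.** Set $Q_0=0$ and $Q_m=(Q_{m-1}+u_m)\vee0$. Let $M_m=A_m-Q_m$. This is the number of credits up to position $m$ that find an earlier uncancelled debit.

**Step 2: Initialization.** Set $J=\lceil an/2\rceil$ and $m_J=0$.

**Step 3: Expansion.** For $k=J-1,\ldots,0$, set
$$m_k=\max\{1\le m\le n:\ 2k+1+A_m-M_{m\wedge m_{k+1}}\le aT_m\}.$$

**Step 4: Rejection.** Reject the candidates among the first $m_0$ hypotheses.

Without credits, this is the knockoff+ rule at level $a$. In general,
$$\max\{m:1+A_m\le aT_m\}\ \le\ m_0\ \le\ m_{\rm PI}.$$
The cutoffs increase as $k$ decreases. They can all be computed in $O(n)$ time by one pass through the suffix minima of $A_m-aT_m$.

### 2.3 FDR control

**Theorem 1.** *Under (1), the delayed-credit procedure controls the FDR at level $\alpha$ for every $n$.*

For union nulls, the theorem allows any number of components and any arrangement of the different types of null in the ranking.

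## 3 Bounded loss of power

We now allow the status of each hypothesis to be random, as in a mixture model. Let $W_i$ indicate that hypothesis $i$ is a non-null candidate, and write
$$D_m=aT_m-U_m,\qquad s_m=ED_m,\qquad \delta_i=s_i-s_{i-1},\qquad w_i=EW_i.$$
The oracle cutoff is $n_*=\max\{m:s_m\ge0\}$. When the signed estimate is unbiased, this is the longest fixed list for which the expected number of false discoveries is at most $\alpha$ times the expected number of discoveries.

**Definition (Regular model).** *A model is $\eta$-regular, where $0<\eta<1$, if the pairs $(X_i,W_i)$ are independent and there are $n_0\le n_1<n$ such that:*

- *(R1) $P(X_i=\text{credit})\le(1-\eta)P(X_i=\text{debit})$ for all $i$;*
- *(R2) $E(aT_{n_0}-A_{n_0})\ge\eta n$;*
- *(R3) $s_m\ge\eta n$ for $n_0\le m\le n_1$, $\delta_i\le-\eta$ for $i>n_1$, and $s_n\le-\eta n$.*

Condition (R2) says that the top of the list is rich in signals. Condition (R3) says that the estimated FDR subsequently crosses $\alpha$ once, with nonzero slope.

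Condition (R1) holds for union nulls whenever $\eta\le2^{1-K}$. To see this, represent $z_{ik}$ as a fair coin with probability $2\epsilon_{ik}$ and as $+1$ otherwise. Given that $j\ge1$ components are fair coins, the ratio of the credit and debit probabilities is $1-2^{1-j}$.

**Theorem 2.** *There is a constant $C$, depending only on $\eta$, such that every $\eta$-regular model satisfies*
$$E(m_{\rm PI}-m_0)\le C.$$
*If also $|\delta_i-\delta_j|\vee|w_i-w_j|\le(|i-j|+\sqrt n)/(\eta n)$ for all $i,j$, then*
$$E\sum_{i\le m_0}W_i\ \ge\ \sum_{i\le n_*}w_i-C.$$

The procedure does not use $\eta$. Its expected loss stays bounded even though the signed estimate fluctuates on the scale $\sqrt n$.

## 4 Comparison with other procedures

In this section we consider union nulls with $K=2$, and apply every rule to the same ranking.

### 4.1 Procedures without subtraction

Let $B_m$ count the credits. The joint mirror procedure of Deng et al. (2023) uses the condition $1+A_m\le\alpha T_m$. Simultaneous knockoffs with the product sign (Dai and Zheng, 2021) use $1+A_m\le\alpha(T_m+B_m)$.

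Suppose that both components of hypothesis $i$ are null with probability $i/n$, and that otherwise both are non-null with positive signs. At $m=xn$, the law of large numbers gives
$$T_m/n\to x-3x^2/8,\qquad A_m/n\to x^2/4,\qquad B_m/n\to x^2/8.$$
At $\alpha=0.05$, solving the three conditions gives the following limits.

| Procedure | Cutoff divided by $n$ | True discoveries divided by $n$ |
|---|---|---|
| Joint mirror | $8\alpha/(2+3\alpha)$ | 0.169 |
| Simultaneous knockoffs | $4\alpha/(1+\alpha)$ | 0.172 |
| Delayed credit, plug-in and oracle | $8\alpha/(1+3\alpha)$ | 0.287 |

Theorem 2 applies here for large $n$, with $n_0=\lfloor n/10\rfloor$, $n_1=\lfloor n/4\rfloor$ and a small fixed $\eta$. The first two procedures lose about 40% of the oracle's true discoveries, whereas ours loses a bounded number.

### 4.2 Procedures with offsets

A natural repair of the plug-in rule is to reject the candidates up to
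$$\max\{m:\kappa_m+U_m\le\alpha T_m\},\tag{2}$$
where the offsets $\kappa_m$ may depend on the data.

**Theorem 3.** *Fix $\alpha\in(0,1)$. Suppose $\max_{m\le n}|\kappa_m|\le b_n$ for a deterministic sequence $b_n=o(\sqrt n)$. Then there are arbitrarily large $n$ and union null models with $K=2$ in which rule (2) has FDR greater than $\alpha$.*

In particular, no constant $c$ makes thresholding $(c+\mathrm{TD}-\mathrm{DD})/\mathrm{TT}$ valid. Offsets of order $\sqrt n$ shorten the list by at least order $\sqrt n$ in regular models, because $D_m$ changes by at most one per position.

## 5 General estimates and dependent hypotheses

Let $c_i\in\{0,1\}$ indicate a candidate, and now allow any $u_i\in[-1,1]$. Write $Y_i=(c_i,u_i)$, and define $T_m,U_m,D_m$ and $m_{\rm PI}$ as before. Suppose each $i$ belongs to a set $\mathcal N_i$ of at most $d$ indices such that
$$\gamma E(u_i\mid Y_{-\mathcal N_i})\ge I(i\in\mathcal H_0)E(c_i\mid Y_{-\mathcal N_i}).\tag{3}$$
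The sets need not be known. If $d=1$ and $u_i=0$ on candidates, independent unbiased rounding of the $u_i$ to $\{-1,0,1\}$ gives (1), so Theorem 1 applies. The following procedure needs neither restriction.

**Definition (Stable-cutoff procedure).** For $n\ge3$, put $L=\lceil\log n\rceil$, $\kappa=40dL^2$ and $Z_k=\max_{k\le m\le n}D_m$. Set
$$\hat m=\max\{0\le m\le n:Z_k\ge2\kappa+(m-k)/L\ \text{ for all }1\le k\le m\},$$
$$\rho=\{U_{\hat m}\vee(\hat m/L)\}+\kappa.$$
If $aT_{\hat m}\ge\rho$, reject the candidates up to $\hat m$. Otherwise reject nothing.

The cutoff has bounded sensitivity in the sense of Dwork et al. (2006). The final check is a self-consistency condition of the type studied by Blanchard and Roquain (2008).

**Theorem 4.** *Under (3), the stable-cutoff procedure controls the FDR at level $\alpha$. Suppose also that (R3) holds and that the $Y_i$ have a dependency graph of maximum degree less than $d$. Then the expected number of plug-in rejections that it misses is at most $C\log^2n$, where $C$ depends only on $\eta$ and $d$.*

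Here a dependency graph is one in which disjoint sets of vertices with no edges between them index independent collections. We give two applications.

*Shared components.* Different cross-links may involve the same peptide. If component signs are independent and each component occurs in at most $r$ union hypotheses, then (3) holds with $d=K(r-1)+1$.

*Partial conjunctions.* Suppose a hypothesis is null when at least $r$ of its $K$ components are null. Make it a candidate if fewer than $r$ signs are negative. Give it weight zero in that case, and weight $\omega_k$ when $k\ge r$ signs are negative, where
$$\sum_{k=r}^j\binom jk\omega_k=\sum_{k<r}\binom jk,\qquad j=r,\ldots,K.$$
This triangular system has a unique solution. For $K=3$ and $r=2$, it gives $\omega_2=3$ and $\omega_3=-5$. Let $u_i$ be the weight divided by $\gamma=\max_k|\omega_k|$. Conditioning on the number of fair coins, as in Section 3, verifies (3) with $d=1$.

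## 6 Conclusions and future work

Signed estimates can be used for exact FDR control. In regular models the cost is a bounded number of discoveries, while discarding the negative terms can cost order $n$ and offsets of size $o(\sqrt n)$ do not restore validity.

Our power guarantees concern the cutoff for a given ranking. We have not treated rankings that are updated as labels are revealed. The union null example requires exactly fair null signs, since inclusion–exclusion can underestimate when two null components are both conservative. The constants in Theorem 4 are large, and we do not know whether its logarithmic factors can be removed.

## Supplementary material

### S.1 Proof of Theorem 1

For a fixed label vector $x$, define
$$N(m,l)=A_m-M_{m\wedge l}=Q_{m\wedge l}+A_m-A_{m\wedge l},\qquad F(m,l)=aT_m-N(m,l).$$
Since $M$ is nondecreasing, $F(m,l)$ is nondecreasing in $l$. Extend the recursion to all real $c$ by
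$$\tau(c)=\max\{1\le m\le n:F(m,\tau(c+2))\ge c+1\}.$$
This is well defined because $N\ge0$ forces $\tau(c)=0$ for $c>an-1$. We have $m_k=\tau(2k)$. Superscripts will indicate the label vector.

**Lemma 1.** *Let $x,y$ be label vectors and $c,h$ real numbers. Suppose $F^y(m,l)\ge F^x(m,l)-h$ for all $m$ and all $l\in\{\tau^x(c+h+2k):k\ge1\}$. Then $\tau^y(c)\ge\tau^x(c+h)$.*

*Proof.* We use downward induction on $c$ in steps of two. The claim is immediate when $\tau^x(c+h)=0$. Otherwise put $m=\tau^x(c+h)$ and $l=\tau^x(c+h+2)$. By induction $\tau^y(c+2)\ge l$, so
$$F^y(m,\tau^y(c+2))\ge F^y(m,l)\ge F^x(m,l)-h\ge c+1.\qquad\square$$

Taking $y=x$ shows that $\tau$ is nonincreasing.

Let superscript $i$ refer to the vector obtained by making hypothesis $i$ a candidate. Let $R^i$ be the resulting number of rejections, and put
$$g_i=\frac{I\{i\le\tau^i(0)\}}{R^i\vee1}.$$
This depends only on $x_{-i}$.

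**Lemma 2.** *Every label vector satisfies $\sum_iu_ig_i\le a$.*

*Proof.* The map $q\mapsto(q+u)\vee0$ is nondecreasing and 1-Lipschitz. Changing a debit to a candidate therefore lowers $Q$ by zero or one from that position onward. Changing a credit raises it by zero or one. Neither change affects $F(m,l)$ when $m$ precedes the changed position. Otherwise,
$$\begin{aligned}
F^j(m,l)-F(m,l)&\in[a,1+a]&&\text{for a debit }j\le m,\\
F^i(m,l)-F(m,l)&\in[a-1,a]&&\text{for a credit }i\le m.
\end{aligned}\tag{4}$$
Put $\lambda=\tau(1-a)$. Since $a<1$, Lemma 1 and (4) give
$$\tau^i(0)\ge\lambda\ \text{ for every credit }i,\qquad \tau^j(2)\le\lambda\ \text{ for every debit }j.\tag{5}$$

Scan positions $1,\ldots,\lambda$, pairing each credit with the most recent unpaired debit if there is one. After position $k$, exactly $Q_k$ of the scanned debits are unpaired.

*Paired debits.* Suppose debit $j$ is paired with credit $i$, so $j<i\le\lambda$. By (4), $F^j\ge F^i$ everywhere. Lemma 1 and (5) give $\tau^j(0)\ge\tau^i(0)\ge i$. Hence $R^j\ge R^i$ and $g_j\le g_i$. Each pair contributes at most zero to the sum, as does each unpaired credit.

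*Unpaired debits.* Let $\mathcal U$ contain all remaining debits, including those after $\lambda$. For every $m$,
$$|\mathcal U\cap\{1,\ldots,m\}|\le N(m,\lambda).\tag{6}$$
If $j\in\mathcal U$ and $j\le k\le\lambda$, then $Q_k\ge1$. Induction on $k$ gives $Q_k^j=Q_k-1$ on this range. Consequently,
$$N^j(m,l)=N(m,l)-I(j\le m)\qquad\text{for }j\in\mathcal U,\ l\le\lambda.\tag{7}$$
Thus, if $j<j'$ both belong to $\mathcal U$, then $F^j(m,l)\ge F^{j'}(m,l)$ for all $l\le\lambda$. By (5), these values of $l$ include $\tau^{j'}(2k)$ for every $k\ge1$. Lemma 1 yields $\tau^j(0)\ge\tau^{j'}(0)$.

If $g_j=0$ throughout $\mathcal U$, we are done. Otherwise let $j_*$ be the largest $j\in\mathcal U$ with $g_j>0$, and put $m=\tau^{j_*}(0)$ and $l=\tau^{j_*}(2)\le\lambda$. Every $j\in\mathcal U$ with $g_j>0$ satisfies $j\le j_*\le m$ and $R^j\ge T_m+1$. By (6), (7) and the definition of $m$, the number of such indices is at most
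$$N(m,\lambda)\le N(m,l)=1+N^{j_*}(m,l)\le a(T_m+1).$$
Their total contribution is therefore at most $a$. $\square$

Finally, (1) and Lemma 2 give
$$\mathrm{FDR}=\sum_{i\in\mathcal H_0}E\{I(X_i=\text{candidate})g_i\}\le\gamma E\sum_iu_ig_i\le\alpha.\qquad\square$$

### S.2 Proof of Theorem 2

Constants below depend only on $\eta$. We may assume $24\sqrt n\le\eta n/2$, since smaller $n$ can be absorbed into $C$. We use Hoeffding's inequality: a sum of $r$ independent variables in $[-1,1]$ exceeds its mean by $x>0$ with probability at most $e^{-x^2/(2r)}$.

Let $\mathcal E$ be the event that $aT_{n_0}-A_{n_0}\ge\eta n/2$ and $D_m\ge\eta n/2$ for all $n_0\le m\le n_1$. Then $P(\mathcal E^c)\le2ne^{-\eta^2n/8}$.

Put $G=\max_m(Q_m-U_m)=-\min_{0\le m\le n}U_m$. By (R1), $(1-\eta)^{U_m}$ is a nonnegative supermartingale, so $P(G\ge k)\le(1-\eta)^k$.

Let $t(y)$ be the first $m\ge n_0$ with $D_m<y$, or $n$ if there is none. Define
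$$\mathcal B_k=\{t(12k)>n_1\text{ and }D_m\ge0\text{ for some }m\ge t(12k)+k^2\}.$$
After position $n_1$, the increments of $D$ have means at most $-\eta$. Conditioning on the stopping time $t(12k)$ gives
$$P(\mathcal B_k)\le\sum_{r\ge k^2}e^{-\eta^2r/8}\qquad\text{for }k\ge24/\eta.\tag{8}$$

*Comparison with the plug-in rule.* We claim that on $\mathcal E$, for every positive integer $k$ with $G\le k\le2\sqrt n$,
$$m_k<t(6k)\quad\Longrightarrow\quad m_{2k}\le m_k-k^2.\tag{9}$$
Indeed, $m_{2k}\ge n_0$ because $4k+1\le\eta n/2$. For $k\le j<2k$, the position $l=m_{j+1}$ therefore lies in $[n_0,t(6k))$, and $D_l\ge6k$. At $m=n\wedge(l+k)$,
$$F(m,l)\ge D_l-G-k\ge4k\ge2j+1.$$
Since $m_j\le m_k<n$, this implies $m_j\ge m_{j+1}+k$. Summing over $j$ proves (9).

Fix an integer $k$ with $24/\eta\le k\le\sqrt n$. Suppose $\mathcal E$ holds, $G\le k$, and no $\mathcal B_r$ with $r\ge k$ occurs. Then $t(6r)\le t(12r)+r^2$ for $k\le r\le2\sqrt n$. By (9), $m_r<t(6r)$ implies $m_{2r}<t(12r)$ on this range.

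If $m_k<t(6k)$, repeated doubling reaches $r\in(\sqrt n,2\sqrt n]$ with $m_r<t(6r)$. Then (9) gives $m_{2r}<0$, a contradiction. Hence
$$m_0\ge m_k\ge t(6k)\ge t(12k)>m_{\rm PI}-k^2,$$
where the last inequality uses the failure of $\mathcal B_k$.

By (8), $P(\mathcal E,\ m_{\rm PI}-m_0\ge k^2)\le Ce^{-k/C}$. This also holds for $k>\sqrt n$, when the event is empty. Summing these tails and adding $nP(\mathcal E^c)$ proves the first assertion.

*Comparison with the oracle.* Put $\sigma=t(0)$. On $\mathcal E$ we have $\sigma>n_1$ and $m_{\rm PI}\ge\sigma-1$, so $E\{(\sigma-m_0)\vee0\}\le C$.

On $\mathcal E\cap\{D_n<0\}$ we have $-1\le D_\sigma<0$. The complement has exponentially small probability, so $ED_\sigma^2\le C$. Optional stopping for the martingale $D_m-s_m$ gives
$$E(D_\sigma-s_\sigma)=0,\qquad E(D_\sigma-s_\sigma)^2\le n.$$
Therefore $|Es_\sigma|\le C$ and $Es_\sigma^2\le Cn$.

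By (R3), $n_1\le n_*<n$, $0\le s_{n_*}<1$, and $|s_m|\ge\eta|m-n_*|-1$ for $m\ge n_1$. It follows that $E(\sigma-n_*)^2\le Cn$. The smoothness assumption now gives
$$E\left|s_\sigma-s_{n_*}-\delta_{n_*+1}(\sigma-n_*)\right|\le E\frac{|\sigma-n_*|(|\sigma-n_*|+\sqrt n)}{\eta n}\le C.$$
Since $|\delta_{n_*+1}|\ge\eta$, we obtain $|E(\sigma-n_*)|\le C$. The same expansion with $w_i$ in place of $\delta_i$ yields $|E\sum_{i\le\sigma}w_i-\sum_{i\le n_*}w_i|\le C$.

Finally, optional stopping gives $E\sum_{i\le\sigma}W_i=E\sum_{i\le\sigma}w_i$. Replacing $\sigma$ by $m_0$ loses at most $E\{(\sigma-m_0)\vee0\}\le C$. $\square$

### S.3 Proof of Theorem 3

Let non-null components always have positive signs. For a large integer $k$, arrange the hypotheses in five consecutive blocks.

| Block | Length | Null components | Mean increment of $D$ |
|---|---|---|---|
| 1 | $\lceil(1-\alpha)k/\alpha\rceil$ | 0 | $\alpha$ |
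| 2 | $4k$ | 1 | $-(1-\alpha)/2$ |
| 3 | $4k$ | 2 | $-(1-\alpha)/4$ |
| 4 | $\lceil2(1-\alpha)k/\alpha\rceil$ | 0 | $\alpha$ |
| 5 | $k$ | 1 | $-(1-\alpha)/2$ |

Then $n$ has order $k$, so $b_n=o(\sqrt k)$. Let $p_1$ be the midpoint of block 2 and $p_2$ the end of block 4. At both positions $ED=O(1)$, and
$$ET_{p_1}=k/\alpha+O(1),\qquad ET_{p_2}=3k/\alpha+O(1).$$

Let $\tau$ be the cutoff (2), let $V_m$ count the null candidates, and put $\Delta_m=V_m-U_m$. The increments of $\Delta$ are independent fair signs at null hypotheses and zero elsewhere. For large $k$, all of block 1 is rejected, and
$$\frac{V_\tau}{T_\tau}-\alpha=\frac{\Delta_\tau-D_\tau}{T_\tau}.$$
If $\tau<n$, maximality gives $|D_\tau|\le b_n+1$. The probability of $\tau=n$ is exponentially small. Thus
$$\sqrt k(\mathrm{FDR}-\alpha)=E(\sqrt k\,\Delta_\tau/T_\tau)+o(1).\tag{10}$$
The variables inside this expectation are bounded in $L^2$ by Doob's maximal inequality.

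We next locate $\tau$. Uniformly in $m$, $D_m-ED_m=O_P(\sqrt k)$. On $\{D_{p_2}>b_n\}$, the negative drift in block 5 gives $\tau=p_2+O_P(\sqrt k)$.

The process increases throughout block 4, and its largest rise above $D_{p_2}$ in block 5 is $O_P(1)$. On $\{D_{p_2}<-b_n-k^{1/4}\}$, the cutoff therefore precedes block 4, apart from an event of vanishing probability. The drift in blocks 2 and 3 then gives $\tau=p_1+O_P(\sqrt k)$.

These two cases have total probability tending to one by the central limit theorem. In the case corresponding to $p_j$, Kolmogorov's inequality gives $\Delta_\tau-\Delta_{p_j}=o_P(\sqrt k)$, and $T_\tau-ET_{p_j}=o_P(k)$.

The vector $(\Delta_{p_1},\Delta_{p_2},D_{p_2})/\sqrt k$ converges to a centered normal vector $(G_1,G_2,Z)$ with $v=\operatorname{Var}(Z)>0$. The covariance of the increments of $\Delta$ and $D$ is $(1+\alpha)/2$ with one null component and $(3+\alpha)/4$ with two. Hence
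$$\operatorname{Cov}(G_1,Z)=1+\alpha,\qquad \operatorname{Cov}(G_2,Z)=5+3\alpha.$$
By uniform integrability, (10) converges to
$$\alpha E\{G_1I(Z<0)\}+\frac\alpha3E\{G_2I(Z>0)\}=\frac{\alpha}{\sqrt{2\pi v}}\left\{\frac{5+3\alpha}{3}-(1+\alpha)\right\}=\frac{2\alpha}{3\sqrt{2\pi v}}>0.\qquad\square$$

### S.4 Proof of Theorem 4

*FDR control.* Changing at most $d$ observations changes each $Z_k$ by at most $3d$. It therefore changes $\hat m$ by at most $3dL$ and $U_{\hat m}$ by at most $3dL+2d$. With $b=5dL$, both $\hat m$ and $\rho$ change by at most $b$. Also $\kappa=8bL$.

Let $(\hat m_i,\rho_i)$ be the values obtained after replacing the observations in $\mathcal N_i$ by $(0,0)$. Put
$$g_i=\frac{a\,I(i\le\hat m_i+b)}{\rho_i-b}.$$
This is a function of $Y_{-\mathcal N_i}$, and
$$\hat m\le\hat m_i+b\le\hat m+2b,\qquad \rho/2\le\rho-2b\le\rho_i-b\le\rho.$$
If $i$ is rejected, then $1/|\mathcal R|\le a/\rho\le g_i$. Thus (3) gives $\mathrm{FDR}\le\gamma E\sum_iu_ig_i$.

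For $i\le\hat m$, we have $|g_i/a-1/\rho|\le4b/\rho^2$. At most $2b$ later indices have $g_i>0$, and for each of them $g_i/a\le2/\rho$. Using $\hat m\le L\rho$, we obtain
$$\frac1a\sum_iu_ig_i\le\frac{U_{\hat m}}\rho+\frac{4b\hat m}{\rho^2}+\frac{4b}\rho\le\frac{U_{\hat m}+\kappa}\rho\le1.$$
Hence $\mathrm{FDR}\le\gamma a=\alpha$.

*Power.* We use Theorem 2.1 of Janson (2004). Suppose $r$ variables each lie in an interval of length 3 and have a dependency graph of maximum degree less than $d$. Then their sum exceeds its mean by $x>0$ with probability at most $\exp\{-2x^2/(9dr)\}$.

Put $h=7d\eta^{-1}\log n$. Since $Eu_i\ge0$, (R3) implies $aET_{n_1}\ge\eta n$. A union bound shows that, with probability $1-O(1/n)$, both $D_{n_1}$ and $aT_{n_1}$ are at least $\eta n/2$, and
$$D_l-D_k\le h-\eta(l-k)/2\qquad\text{for all }n_1\le k\le l\le n.\tag{11}$$
Work on this event. Take $n$ large enough that $L\ge2/\eta$, $h\le\kappa$ and $2\kappa+n/L\le\eta n/2$.

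For $k\le n_1$, we have $Z_k\ge2\kappa+n/L$. In particular, $\hat m\ge n_1$. Put $m=m_{\rm PI}-\lceil2(2\kappa+h)/\eta\rceil$. For $n_1\le k\le m$, applying (11) with $l=m_{\rm PI}$ gives
$$Z_k\ge D_k\ge2\kappa+(m-k)/L.$$
Therefore $\hat m\ge m$.

Moreover, (11) gives $D_{\hat m}\ge Z_{\hat m}-h\ge\kappa$, while $aT_{\hat m}\ge\eta n/2\ge\hat m/L+\kappa$. Thus $aT_{\hat m}\ge\rho$, and every candidate up to $\hat m$ is rejected. At most $O(\kappa+h)=O(\log^2n)$ plug-in rejections are missed. The exceptional event contributes $O(1)$ in expectation, and bounded $n$ can be absorbed into $C$. $\square$
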